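# Growth Rates and Avoidance

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A set $P\subseteq\mathbb N^{\mathbb N}$, regarded as the task of producing one of its members, is called a *mass problem*. We write $P\le_w Q$ (weak, or Muchnik, reducibility) when each member of $Q$ computes a member of $P$. Avoidance supplies a basic family of examples. For an order function $p$ and a partial function $g$, put
$$\mathrm{Avoid}^g(p)=\{X\in\mathbb N^{\mathbb N}\mid X(n)<p(n)\text{ for all }n,\text{ and }X(n)\ne g(n)\text{ for all }n\in\operatorname{dom}g\}.$$
The choice $g(n)\simeq\varphi_n(n)$ gives the class $\mathrm{DNR}(p)$ of $p$-bounded diagonally non-recursive functions. This class depends on the enumeration $\varphi_\bullet$, and Simpson [13] introduced a version that does not. A partial recursive $\psi$ is *linearly universal* if every partial recursive function has the form $\lambda n.\psi(an+a')$. The class $\mathrm{LUA}(p)$ is the union of the classes $\mathrm{Avoid}^\psi(p)$ over all such $\psi$.

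Raising the bound makes avoidance easier, but not always strictly easier: all constant bounds give the same weak degree [8]. Ambos-Spies, Kjos-Hanssen, Lempp, & Slaman [1] and Khan & Miller [9] used bushy trees to show that order functions do give a proper hierarchy. Beros, Khan, Kjos-Hanssen, & Nies put the argument in a general form.

**Theorem** [2, §2]. *For each order function $q$ there is a recursive $\pi$ such that $\mathrm{DNR}(p)\not\le_w\mathrm{DNR}(q)$ for every order function $p$ with $q(n)/p(\pi(n))$ unbounded.*

The proof uses a separate index for each $q$-bounded string of length $n$, so the resulting $\pi$ is superexponential. It does not distinguish the bound $n^2$ from $n^3$, or even from $2^n$.

Other separations come from asking what a level of the hierarchy computes. Call $p$ *fast-growing* if $\sum_n1/p(n)<\infty$ and *slow-growing* otherwise.

**Theorem** [3, 13]. *Every Martin-Löf random sequence computes a member of $\mathrm{LUA}(p)$ if and only if $p$ is fast-growing. If $p$ is slow-growing and $\psi$ is linearly universal, then $\mathrm{Avoid}^\psi(p)$ is a deep $\Pi^0_1$ class.*

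Greenberg & Miller [6] and Jananthan [7] compared the hierarchy with initial segment complexity. Liu [11] recently showed that $p(n)=n^{o(1)}$ is the threshold for computing a sequence of effective Hausdorff dimension $1$.

These results leave open the question of when $\mathrm{LUA}(p)\le_w\mathrm{LUA}(q)$. Jananthan [7, §VI.6] asks how much a slow-growing bound must be raised in order to lower the degree, and whether the degree can always be lowered within the slow-growing hierarchy. He also asks [7, §VII.4] whether every deep class lies above some level of that hierarchy. Our goal is to answer these questions.

Write
$$q\preceq p\quad\Longleftrightarrow\quad \exists C\ \forall n\ \ q(n)\le C\,p(Cn),$$
and call $q$ *doubling* if $q(2n)=O(q(n))$.

**Theorem 1.1.** *Let $q$ be an order function that is fast-growing or doubling. Then for every order function $p$,*
$$\mathrm{LUA}(p)\le_w\mathrm{LUA}(q)\quad\Longleftrightarrow\quad q\preceq p.$$
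*Moreover, for every partial function $g$, recursive or not, there is $X\in\mathrm{Avoid}^g(q)$ that computes a member of $\mathrm{LUA}(p)$ only if $q\preceq p$.*

This determines the entire fast-growing hierarchy. It also covers all of Hardy's logarithmico-exponential bounds. For such a bound $q(n)/n^2$ is eventually monotone, so $q$ is fast-growing or doubling.

The theorem applies to the classes $\mathrm{DNR}(p)$ as well. As in [3, 7], call $\varphi_\bullet$ *linear* if there is a recursive $\iota$ such that $\varphi_{\iota(e,n)}(\iota(e,n))\simeq\varphi_e(n)$ and $\iota(e,n)=O(n)$ for each $e$.

**Corollary 1.2.** *Define $\mathrm{DNR}$ using any linear enumeration.*

(a) *If $q$ is fast-growing, then $\mathrm{DNR}(p)\le_w\mathrm{DNR}(q)$ if and only if $q\preceq p$.*

(b) *If $q$ is doubling and $\mathrm{DNR}(p)\le_w\mathrm{DNR}(q)$, then $q=O(p)$.*

For example, the weak degrees of both $\mathrm{LUA}(p)$ and $\mathrm{DNR}(p)$ decrease strictly along the bounds
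$$\log n,\quad \sqrt n,\quad n,\quad n\log n,\quad n^2,\quad n^3,\quad 2^n,\quad n!,$$
while $2^n$ and $4^n$ give the same degree.

### 1.1. Summary of Sections

**Section 2** proves the reductions needed for Theorem 1.1 and Corollary 1.2.

**Section 3** shows that a weak reduction to an avoidance problem yields a purely combinatorial object, which we call a covering code. All of our separations are bounds on such codes.

**Section 4** bounds covering codes by counting when $q$ is fast-growing, and by an entropy argument when $q$ is doubling. This completes the proof of Theorem 1.1.

**Section 5** concerns arbitrary slow-growing bounds. The slow-growing hierarchy has no minimal degree and is not directed downward. The hypothesis on $q$ in Theorem 1.1 cannot be dropped:

> **Theorem 5.4.** *If $q$ is slow-growing and $q(2n)/q(n)^3$ is unbounded, then there is an order function $p$ with $\mathrm{LUA}(p)\equiv_w\mathrm{LUA}(q)$ and $q\not\preceq p$.*

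We do not obtain a complete criterion for slow-growing bounds that are not doubling.

**Section 6** applies the same method to deep classes.

> **Theorem 6.1.** *There is a deep $\Pi^0_1$ class with a member that computes no member of $\mathrm{LUA}(p)$ for any slow-growing $p$.*

### 1.2. Conventions and Notation

An *order function* is a recursive, nondecreasing, unbounded function $\mathbb N\to\mathbb N_{\ge2}$. Bounds given by formulas are rounded and adjusted at finitely many arguments. We identify $b\in\mathbb N$ with $\{0,\dots,b-1\}$. The set of finite strings of natural numbers is $\mathbb N^*$, and $\tau v$ is the string $\tau$ followed by $v$. An inequality such as $x\ne\psi(n)$ is true when $\psi(n)$ diverges.

We use the following standard facts; see [13, §4] and [7, §II.2].

**Lemma 1.3.** *Let $\psi$ be linearly universal.*

(a) *For each partial recursive $\theta(i,n)$ there are recursive sequences $a_i,a_i'$ with $\psi(a_in+a_i')\simeq\theta(i,n)$.*

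(b) *For each partial recursive $\theta(a,a',n)$ there are $a\ge1$ and $a'$ with $\psi(an+a')\simeq\theta(a,a',n)$ for all $n$.*

(c) *If $Y(n)\ne\psi(n)$ and $Y(n)<p(an+a')$ for almost all $n$, then $Y$ computes a member of $\mathrm{LUA}(p)$.*

Parts (a) and (b) are the Parametrization and Recursion Theorems. To ensure $a\ge1$ in (b), redefine $\theta(0,a',n)=n$. For (c), assume $a\ge1$ and move the values $Y(n)$ and $\psi(n)$ to the argument $an+a'$ for all large $n$. The resulting partial function is still linearly universal.

By (b), a construction may define $\psi$ on an infinite arithmetic progression that it knows in advance. We then say that it *controls* $\psi$ on that progression. Finally, an oracle of PA degree computes a member of every $\mathrm{LUA}(p)$. This includes every oracle above $0'$ and, by [8, Theorem 5], every DNR function bounded by a constant.

## 2. Rescaling the Bound

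One direction of Theorem 1.1 holds for all order functions.

**Theorem 2.1.** *If $q\preceq p$, then $\mathrm{LUA}(p)\le_w\mathrm{LUA}(q)$.*

*Proof.* We adapt the case distinction used for constant bounds in [8]. Suppose that $q(n)\le Cp(Cn)$ for all $n$, where $C\ge2$. Let $X\in\mathrm{Avoid}^\psi(q)$ with $\psi$ linearly universal. Set $\theta(i,n)=C\psi(n)+\varphi_i(i)$ when both terms converge and $\varphi_i(i)<C$. Take $a_i,a_i'$ from Lemma 1.3(a), and write
$$X(a_in+a_i')=C\,Y_i(n)+Z_i(n),\qquad 0\le Z_i(n)<C.$$
Then $Y_i(n)<p(Ca_in+Ca_i')$. If some $Y_i$ avoids $\psi$, Lemma 1.3(c) applies.

Otherwise, given $i$, use $X$ to find $n$ with $Y_i(n)=\psi(n)$. Since $X$ avoids $\psi$, we have $Z_i(n)\ne\varphi_i(i)$. Thus $X$ computes a DNR function bounded by $C$, and so has PA degree. ∎

For fast-growing bounds, a similar case distinction removes the dependence on the function being avoided.

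**Proposition 2.2.** *If $q$ is fast-growing, then $\mathrm{Avoid}^\theta(q)\le_w\mathrm{LUA}(q)$ for every partial recursive $\theta$.*

*Proof.* Let $X\in\mathrm{Avoid}^\psi(q)$ with $\psi$ linearly universal, and control $\psi$ on a progression $A$ of difference $a$. For each $i$ with $q(i)\ge a$, let $a_i$ be the largest number of the form $a2^e$ that is at most $q(i)$. Then $\sum_ia/a_i<\infty$.

Binary strings of length $e$ correspond to residue classes modulo $2^e$, with incompatible strings giving disjoint classes. By the Kraft–Chaitin theorem [5, Theorem 3.6.1], we can therefore assign to successive indices $i$ pairwise disjoint progressions $A_i\subseteq A$ of difference $a_i$, as long as the sum of the numbers $a/a_i$ stays at most $1$.

We assign $A_i$ at stage $i$. If $\theta(i)$ converges to some $v<a_i$, we begin making $\psi(n)\simeq\theta(n+v)$ for $n\in A_i$, at each stage defining values only at arguments below the stage number. If the sum is about to exceed $1$, we abandon all current progressions and start again with the current index and the part of $A$ above the current stage. The series converges, so this happens only finitely often. Hence there is $i_0$ such that all $i\ge i_0$ keep their progressions.

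*Case 1: for some $i\ge i_0$ we have $X(n)\ne\theta(n+v)$ for all $n\in A_i$ and $v<a_i$.* Put $Y(n+v)=X(n)$ for these $n$ and $v$.

*Case 2: otherwise.* For each $i\ge i_0$, find $n\in A_i$ and $v<a_i$ with $X(n)=\theta(n+v)$, and put $Y(i)=v$. If $\theta(i)=v$, then $\psi(n)=X(n)$, which is impossible.

In either case $Y$ is $X$-recursive and defined on a cofinite set, where it is $q$-bounded and avoids $\theta$. Filling in finitely many values gives a member of $\mathrm{Avoid}^\theta(q)$. ∎

## 3. Slaloms and Covering Codes

In bushy tree forcing, the values forbidden at $n$ may depend on the entire path below $n$. We instead forbid values that depend only on $n$. The resulting conditions are a bounded form of A. Miller's eventually different forcing [12]. They need not be effective. As in Liu's avoidance arguments [10], we recover effectiveness by quantifying over a compact space of side conditions.

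**Definition (system).** A *system* $\mathbf E$ is a recursive sequence of nonempty finite sets $E_n\subseteq\mathbb N$ and families $\mathcal B_n$ of subsets of $E_n$, given by canonical indices. We require that for each $k$, only finitely many $E_n$ are unions of at most $k$ members of $\mathcal B_n$.

The main example is the system $\mathbf E_q$, in which $E_n=q(n)$ and $\mathcal B_n$ consists of the singletons.

**Definition (slalom, condition).** For $k\ge1$, a *$k$-slalom* is a sequence $S$ such that each $S(n)$ is a union of at most $k$ members of $\mathcal B_n$. A *condition* is a nonempty set of the form
$$[\sigma,S]=\Big\{X\in\prod_nE_n\ \Big|\ \sigma\subset X\text{ and }X(n)\notin S(n)\text{ for all }n\ge|\sigma|\Big\},$$
where $S$ is a $k$-slalom for some $k$.

For every partial function $g$, the class $\mathrm{Avoid}^g(q)$ is a condition of $\mathbf E_q$.

**Definition (covering code).** Let $h$ be an order function. A *$(k,m)$-code for $h$* is a map $y\mapsto S_y$ from $\mathbb N^*$ to $k$-slaloms with the following property.

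> $(*)$ If $b\ge h(j)$ and $y_0,\dots,y_{b-1}$ are strings with $y_v(j)=v$ for all $v<b$, then $\bigcup_{v<b}S_{y_v}(n)=E_n$ for some $n\ge m$.

The system *supports* $p$ if there is $k$ such that for every $m$ there are $c\ge1$ and a $(k,m)$-code for $\lambda j.p(cj+c)$.

Codes are not required to be effective. A $(k,m)$-code is also a $(k,m')$-code for every $m'\le m$.

**Theorem 3.1.** *Every condition of a system $\mathbf E$ has a member $X$ with the following property: for every order function $p$, if $X$ computes a member of $\mathrm{LUA}(p)$, then $\mathbf E$ supports $p$.*

*Proof.* Fix an unsupported $p$, a linearly universal $\psi$, and a Turing functional $\Phi$. We show that every condition $[\sigma,S^*]$ contains a condition on which $\Phi^X\in\mathrm{Avoid}^\psi(p)$ fails for all $X$. This suffices, since there are countably many triples $(p,\psi,\Phi)$ and conditions are compact.

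Let $S^*$ be a $k$-slalom. Choose $m\ge|\sigma|$ so large that

- there is no $(2k,m)$-code for $\lambda j.p(cj+c)$, for any $c$; and
- no $E_n$ with $n\ge m$ is a union of at most $k$ members of $\mathcal B_n$.

After extending $\sigma$ within the condition, we may assume that $|\sigma|=m$.

Given $a,a'$, call $y\in\mathbb N^*$ *unavoidable* if for every $k$-slalom $S$ there are $X\in[\sigma,S]$ and $j<|y|$ with $\Phi^X(aj+a')\!\downarrow\,=y(j)$. By the choice of $m$, every finite extension of $\sigma$ that avoids $S$ from $m$ on extends to a member of $[\sigma,S]$. The existence of $X$ and $j$ is therefore a $\Sigma^0_1$ property of $S$. The $k$-slaloms form a recursive product of finite sets, so by compactness the unavoidable strings are r.e., uniformly in $a,a'$.

By Lemma 1.3(b), we can fix $a\ge1$ and $a'$ so that, if there is an unavoidable string, the first one found, $y$, satisfies $\psi(aj+a')=y(j)$ for all $j<|y|$.

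*Case 1: an unavoidable string exists.* Applying the definition to $S^*$ gives $X\in[\sigma,S^*]$ and $j$ with $\Phi^X(aj+a')\!\downarrow\,=\psi(aj+a')$. For large $l$, the condition $[X{\restriction}l,S^*]$ is as required.

*Case 2: no string is unavoidable.* For each $y$, choose a $k$-slalom $T_y$ such that
$$\Phi^X(aj+a')\ne y(j)\qquad\text{for all }X\in[\sigma,T_y]\text{ and }j<|y|.$$
Put $S_y(n)=T_y(n)\cup S^*(n)$ and $c=\max\{a,a'\}$. The map $y\mapsto S_y$ is not a $(2k,m)$-code for $\lambda j.p(cj+c)$. So there are $j$, a number $b\ge p(cj+c)\ge p(aj+a')$, and strings $y_v$ with $y_v(j)=v$, such that
$$S(n):=\bigcup_{v<b}S_{y_v}(n)\ne E_n\qquad\text{for all }n\ge m.$$
Then $[\sigma,S]$ is a condition contained in $[\sigma,S^*]$. For $X\in[\sigma,S]$, the computation $\Phi^X(aj+a')$ does not converge to any value below $b$. ∎

For $\mathbf E_q$ we will twice use the following consequence of $(*)$.

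**Lemma 3.2.** *Let $y\mapsto S_y$ be a $(k,m)$-code for $h$ in $\mathbf E_q$. Suppose that $M\ge1$, $N\ge m$, and $q(N)>k\,h(M-1)$. For $x\in\prod_{m\le n<N}q(n)$, let*
$$R_x=\Big\{y\in\prod_{j<M}h(j)\ \Big|\ x(n)\notin S_y(n)\text{ for }m\le n<N\Big\}.$$
*Then for each $j<M$ there is $f_j(x)<h(j)$ such that $y(j)\ne f_j(x)$ for all $y\in R_x$.*

*Proof.* Otherwise $R_x$ contains strings $y_v$ with $y_v(j)=v$ for all $v<h(j)$. The set $\bigcup_vS_{y_v}(n)$ omits $x(n)$ when $m\le n<N$, and it has at most $kh(j)<q(n)$ elements when $n\ge N$. This contradicts $(*)$. ∎

## 4. Avoidance with Fast-Growing or Doubling Bounds

By Theorem 3.1, the remaining direction of Theorem 1.1 reduces to the following statement.

**Theorem 4.1.** *If $q$ is fast-growing or doubling and $\mathbf E_q$ supports $p$, then $q\preceq p$.*

Throughout this section, $k$ is a constant witnessing that $\mathbf E_q$ supports $p$.

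### 4.1. Fast-Growing Bounds

*Proof of Theorem 4.1 for fast-growing $q$.* Choose $m$ with $\sum_{n\ge m}k/q(n)<1/2$, and take a $(k,m)$-code for $h=\lambda j.p(cj+c)$. Let $N>m$ and $M=2kN$. We claim that $q(N)\le k\,p(2kcN)$, which gives $q\preceq p$.

If not, Lemma 3.2 applies. For $j<M$, define $x_j(n)=j\bmod q(n)$ and $y(j)=f_j(x_j)$. Then $y\notin R_{x_j}$, so for each $j<M$ there is $n\in[m,N)$ with $j\bmod q(n)\in S_y(n)$. But the number of $j<M$ for which this holds is at most
$$\sum_{m\le n<N}k\Big(\frac M{q(n)}+1\Big)<\frac M2+kN=M,$$
a contradiction. ∎

### 4.2. Doubling Bounds

When $\sum_n1/q(n)$ diverges, the coordinates where $q$ is small can no longer be neglected. We assign a potential to sets of slaloms that gives these coordinates more weight. Each entry of $y$ will lower the potential by a fixed amount.

Fix an integer $D\ge2$ with $q(2n)\le Dq(n)$ for all $n$. Put $\ell=\lceil20\log_2D\rceil$, and choose $m$ with $q(m)>k\ell$. For a large power of two $N$, define
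$$b=\Big\lfloor\frac{q(N)}{4kD}\Big\rfloor,\qquad t=\min\{i\mid D^i\ge\sqrt b\},\qquad n_i=N/2^i\quad(0\le i\le t).$$
Both $b$ and $t$ tend to infinity with $N$. Since $b\le q(1)D^{\log_2N}$, we have $t\le\log_2N$ for large $N$, so each $n_i$ is an integer. By doubling,
$$q(n_{i+1})\ge4kbD^{-i}\qquad(i<t).\tag{1}$$

Let $\Omega$ be the finite set of restrictions of $k$-slaloms to $[0,N)$. For $S\in\Omega$ write $S^i=S{\restriction}n_i$. Write $G^i$ and $\nu^i$ for the images under $S\mapsto S^i$ of a set $G\subseteq\Omega$ and a probability distribution $\nu$ on $\Omega$.

We use entropy $H$ and relative entropy $\mathrm{KL}$, with natural logarithms; see [4] for the chain rule and Pinsker's inequality. Define
$$\Lambda(\nu)=\sum_{i=0}^t2^{i/2}H(\nu^i).$$
For nonempty $G\subseteq\Omega$, let $\Lambda(G)$ be the maximum of $\Lambda(\nu)$ over distributions supported in $G$. For $n<N$ there are at most $(q(N)+1)^k\le b^{2k}$ possible sets $S(n)$. Hence
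$$0\le\Lambda(G)\le\sum_{i\ge0}2^{-i/2}\cdot2kN\ln b\le7kN\ln b.\tag{2}$$

**Lemma 4.2.** *The following holds for all sufficiently large $N$. Suppose that $G_0,\dots,G_{b-1}$ are nonempty subsets of $G\subseteq\Omega$ with $\Lambda(G_v)\ge\Lambda(G)-\frac18\ln b$ for all $v$. Then there are $S_v\in G_v$ such that*
$$\Big|\bigcup_{v<b}S_v(n)\Big|<q(n)\qquad\text{whenever }m\le n<N.$$

*Proof.* Let $\nu$ and $\nu_v$ attain $\Lambda(G)$ and $\Lambda(G_v)$.

*Step 1: each $\nu_v$ is close to $\nu$.* This is the usual first-order condition for an entropy maximizer. For $0<\epsilon<1$, let $\mu=(1-\epsilon)\nu+\epsilon\nu_v$. Then
$$H(\mu^i)=(1-\epsilon)\big(H(\nu^i)+\mathrm{KL}(\nu^i\|\mu^i)\big)+\epsilon\big(H(\nu_v^i)+\mathrm{KL}(\nu_v^i\|\mu^i)\big).$$
Since $\Lambda(\mu)\le\Lambda(\nu)$ and relative entropy is nonnegative, it follows that
$$\sum_i2^{i/2}\,\mathrm{KL}(\nu_v^i\|\mu^i)\le\Lambda(\nu)-\Lambda(\nu_v).$$
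Letting $\epsilon\to0$ gives
$$\mathrm{KL}(\nu_v^i\|\nu^i)\le\tfrac18\,2^{-i/2}\ln b\qquad(i\le t).\tag{3}$$
In particular, the support of $\nu_v^t$ is contained in that of $\nu^t$.

*Step 2: bad prefixes are rare.* For $z$ in the support of $\nu^t$, let
$$\alpha_{v,i}(z)=\Pr_{S\sim\nu}\big[S^i\in G_v^i\ \big|\ S^t=z\big].$$
Call $z$ *bad for $(v,i)$* if $\alpha_{v,i}(z)<b^{-1/4}$.

A distribution concentrated on an event of probability $\alpha$ has relative entropy at least $\ln(1/\alpha)$. The chain rule therefore gives
$$\mathrm{KL}(\nu_v^i\|\nu^i)\ge\sum_z\nu_v^t(z)\ln\frac1{\alpha_{v,i}(z)}.$$
By (3), the prefixes that are bad for $(v,i)$ have $\nu_v^t$-probability at most $\frac12 2^{-i/2}$.

By Pinsker's inequality, (3), and $\ln b\le2t\ln D$, the total variation distance between $\nu_v^t$ and $\nu^t$ is at most $2^{-t/4}\sqrt{t\ln D/8}$. For large $N$ this is at most $\frac12 2^{-t/5}$. Thus
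$$\nu^t\{z\mid z\text{ is bad for }(v,i)\}\le2^{-i/5}.\tag{4}$$

*Step 3: choosing the $S_v$.* Draw $z_1,\dots,z_\ell$ independently from $\nu^t$. Let $V_i$ be the set of $v<b$ such that all of $z_1,\dots,z_\ell$ are bad for $(v,i)$. By (4), the expectation of $|V_i|$ is at most $b2^{-i\ell/5}\le bD^{-4i}$. So the expectation of $\sum_iD^{3i}|V_i|$ is at most $2b$, and we can fix $z_1,\dots,z_\ell$ with
$$|V_i|\le2bD^{-3i}\qquad(i\le t).\tag{5}$$
In particular $|V_t|\le2b^{-1/2}<1$. For each $v$ we may therefore let $i(v)\le t$ be the least $i$ with $v\notin V_i$.

Put $r=\lceil2b^{1/4}\ln b\rceil$. For each $z_l$, draw $r$ independent samples from $\nu$ conditioned on $S^t=z_l$. For a given $v$, some $z_l$ is not bad for $(v,i(v))$. The probability that no sample $T$ satisfies $T^{i(v)}\in G_v^{i(v)}$ is therefore at most
$$(1-b^{-1/4})^r\le b^{-2}.$$
By the union bound, we can fix the $\ell r$ samples so that for every $v$ there are a sample $T_v$ and an $S_v\in G_v$ that agree below $n_{i(v)}$.

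*Step 4: counting.* If $m\le n<n_t$, each $S_v(n)$ is one of $z_1(n),\dots,z_\ell(n)$. The union then has at most $k\ell<q(n)$ elements.

Suppose that $n_{i+1}\le n<n_i$ with $i<t$. For $v\notin V_i$ we have $i(v)\le i$, so $S_v(n)=T_v(n)$. For large $N$ we also have $\ell r\le\sqrt b<bD^{-i}$. By (5) and (1),
$$\Big|\bigcup_vS_v(n)\Big|\le k(\ell r+|V_i|)\le3kbD^{-i}<q(n).\qquad∎$$

*Proof of Theorem 4.1 for doubling $q$.* With $m$ as above, take a $(k,m)$-code for $\lambda j.p(cj+c)$. Let $N$ be a large power of two, put $M=56kN$, and suppose that $p(cM)\le b$. For $\tau\in b^{\le M}$, let
$$G_\tau=\{S_y{\restriction}N\mid\tau\subseteq y\in b^M\}.$$

If $|\tau|=j<M$, then $\Lambda(G_{\tau v})<\Lambda(G_\tau)-\frac18\ln b$ for some $v<b$. Otherwise Lemma 4.2 gives strings $y_v\supseteq\tau v$ whose slaloms cover no $E_n$ with $m\le n<N$. They cover no $E_n$ with $n\ge N$ either, because $kb<q(N)$. Since $b\ge p(cj+c)$, this contradicts $(*)$.

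Following such extensions for $M$ steps lowers $\Lambda$ by more than $7kN\ln b$, contradicting (2). Hence $p(cM)>b$, which gives
$$q(N)<4kD\,p(56kcN)$$
for all large powers of two $N$. By monotonicity, $q\preceq p$. ∎

### 4.3. The Classification

*Proof of Theorem 1.1.* Apply Theorem 3.1 to the condition $\mathrm{Avoid}^g(q)$, and then apply Theorem 4.1. This proves the last assertion. Taking $g$ linearly universal gives the forward implication, and Theorem 2.1 gives the converse. ∎

*Proof of Corollary 1.2.* For a linear enumeration, Lemma 1.3(c) gives $\mathrm{LUA}(p)\le_w\mathrm{DNR}(p)$ for every $p$. Suppose that $\mathrm{DNR}(p)\le_w\mathrm{DNR}(q)$, with $q$ fast-growing or doubling. Theorem 1.1, applied with $g(n)\simeq\varphi_n(n)$, gives $q\preceq p$. For doubling $q$ this is equivalent to $q=O(p)$.

Conversely, if $q$ is fast-growing and $q\preceq p$, then $p$ is fast-growing. Proposition 2.2 and Theorem 2.1 give
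$$\mathrm{DNR}(p)\le_w\mathrm{LUA}(p)\le_w\mathrm{LUA}(q)\le_w\mathrm{DNR}(q).\qquad∎$$

## 5. Slow-Growing Avoidance

### 5.1. Structure of the Slow-Growing Hierarchy

The next result requires no regularity. It is a quantitative form of the separation between the fast-growing and slow-growing hierarchies. Write
$$\Sigma_p(t)=\sum_{n:\,p(n)\le t}\frac1{p(n)}.$$

**Theorem 5.1.** *If $\mathrm{LUA}(p)\le_w\mathrm{LUA}(q)$, then there is $C$ such that $\Sigma_p(t)\le C+C\,\Sigma_q(Ct)$ for all $t$.*

*Proof.* By Theorem 3.1, $\mathbf E_q$ supports $p$. Take a $(k,m)$-code for $h=\lambda j.p(cj+c)$ with $q(m)\ge2k$. Monotonicity gives $\Sigma_p(t)\le c+c\Sigma_h(t)$, so it suffices to show that $\Sigma_h(t)\le2k\Sigma_q(kt)$.

Let $M=|\{j\mid h(j)\le t\}|$, which we may assume is positive. Let $N\ge m$ be least with $q(N)>kt$. In the notation of Lemma 3.2, choose $x$ and $y$ independently and uniformly. Conditioning on $y$ for the lower bound and on $x$ for the upper bound, we obtain
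$$e^{-2k\Sigma_q(kt)}\le\prod_{m\le n<N}\Big(1-\frac k{q(n)}\Big)\le\Pr[y\in R_x]\le\prod_{j<M}\Big(1-\frac1{h(j)}\Big)\le e^{-\Sigma_h(t)}.\qquad∎$$

The next two corollaries answer the questions on minimality and directedness in [7, §VI.6]. By Theorem 2.1, multiplying a bound by a constant never changes the degree. For a slow-growing bound, multiplying by any factor that tends to infinity does.

**Corollary 5.2.** *If $p$ is slow-growing and $q(n)/p(n)\to\infty$, then $\mathrm{LUA}(q)<_w\mathrm{LUA}(p)$. Consequently, the slow-growing hierarchy has no minimal degree.*

*Proof.* The reduction follows from $p\preceq q$. For each $C$ we have $\Sigma_q(Ct)=o(\Sigma_p(t))$, while $\Sigma_p(t)\to\infty$. So Theorem 5.1 rules out the reverse reduction. For the last assertion, take
$$q(n)=p(n)\Big\lceil\sum_{i\le n}1/p(i)\Big\rceil,$$
which is slow-growing by the Abel–Dini theorem. ∎

**Corollary 5.3.** *There are slow-growing $p_1,p_2$ such that every order function $r$ with $\mathrm{LUA}(r)\le_w\mathrm{LUA}(p_1)\cup\mathrm{LUA}(p_2)$ is fast-growing.*

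*Proof.* Define $e_1,e_2$ in alternating phases, starting from $e_1(0)=e_2(0)=1$. During a phase, one function equals $2u+1$ at $u$. The other stays constant until its value is at most $u$, and then increases by $3$ at each step until it reaches $2u+1$. The two functions then exchange roles.

Put $p_i(0)=2$ and $p_i(n)=2^{e_i(u)}$ for $2^u\le n<2^{u+1}$. Each $p_i$ is doubling. It is slow-growing because $e_i(u)\le u$ infinitely often. Also $\max\{p_1(n),p_2(n)\}\ge n^2/2$. For $r$ as in the statement, Theorem 1.1 gives $p_1\preceq r$ and $p_2\preceq r$. Hence $n^2=O(r(n))$. ∎

### 5.2. Bounds with Large Jumps

A slow-growing bound with large jumps can be lowered by more than a rescaling without changing its degree.

**Theorem 5.4.** *If $q$ is slow-growing and $q(2n)/q(n)^3$ is unbounded, then there is an order function $p\le q$ with $\mathrm{LUA}(p)\equiv_w\mathrm{LUA}(q)$ and $q\not\preceq p$.*

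We need the standard random construction of concentrators, which goes back to Pinsker.

**Lemma 5.5.** *Let $J,U$ be nonempty finite sets with $|J|\le\gamma|U|$, where $\gamma\ge1$. There is $\Gamma\colon J\to U^3$ such that for every $J'\subseteq J$ with $|J'|\le|J|/(16\gamma^2)$, one can choose an entry of $\Gamma(j)$ for each $j\in J'$ with all choices distinct.*

*Proof.* Choose $\Gamma$ uniformly at random. If the conclusion fails, Hall's theorem gives $r$ with $1\le r\le|J|/(16\gamma^2)$ and $r$ elements of $J$ whose triples lie in a set of size $r$. For a given $r$, this has probability at most
$$\binom{|J|}r\binom{|U|}r\Big(\frac r{|U|}\Big)^{3r}\le\Big(\frac{e^2r|J|}{|U|^2}\Big)^r\le\Big(\frac{e^2}{16}\Big)^r.$$
The sum of these bounds over $r\ge1$ is less than $1$. ∎

*Proof of Theorem 5.4.*

*Step 1: defining $p$.* For $s=1,2,\dots$, let $\delta_s=1/(1024s^4)$ and make the following choices recursively, with $J_0=\emptyset$.

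- Choose a finite interval $I_s$, lying above $s$ and above $J_{s-1}$, with $\sum_{n\in I_s}1/q(n)\ge s(1+1/\delta_s)$.
- Choose $N_s>2\max I_s$ with $q(2N_s)>sb_s$, where $b_s=q(N_s)^3\prod_{n\in I_s}q(n)$.
- Put $J_s=(N_s,2sN_s]$.

Let $p(n)=\min\{q(n),b_s\}$ for $n\in J_s$, and let $p(n)=q(n)$ elsewhere. This is an order function with $p\le q$. Since $q(2N_s)>s\,p(2sN_s)$ for every $s$, we have $q\not\preceq p$. It remains to show that $\mathrm{LUA}(p)\le_w\mathrm{LUA}(q)$.

*Step 2: a finite reduction.* Call an infinite progression $A$ *$s$-dense* if its first term and difference are at most $s$. For such $A$, put $I=A\cap I_s$ and $U=A\cap[N_s/2,N_s]$. Since $q$ is nondecreasing,
$$\sum_{n\in I}\frac1{q(n)}\ge\frac1s\sum_{n\in I_s}\frac1{q(n)}-1\ge\frac1{\delta_s}.$$
Also $|U|\ge N_s/(4s)$, so $|J_s|\le8s^2|U|$. By exhaustive search, find $\Gamma\colon J_s\to U^3$ as in Lemma 5.5 with $\gamma=8s^2$. For $q$-bounded $X$ and $j\in J_s$ with $\Gamma(j)=(u_1,u_2,u_3)$, let $F_A^X(j)<b_s$ be the code of the tuple
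$$\big(X{\restriction}I,\ X(u_1),\ X(u_2),\ X(u_3)\big).$$

We claim that from a finite partial function $y$ on $J_s$ we can compute a partial function $h$ on $I\cup U$ such that $F_A^X$ avoids $y$ whenever $X$ avoids $h$.

Ignore the values of $y$ that are not codes. If $h{\restriction}I$ is uniformly random in $\prod_{n\in I}q(n)$, the first component of a given $y(j)$ avoids it with probability
$$\prod_{n\in I}\Big(1-\frac1{q(n)}\Big)\le e^{-1/\delta_s}\le\delta_s.$$
Choose $h{\restriction}I$ so that this happens for at most $\delta_s|J_s|$ values of $j$. For these $j$, choose distinct entries $u$ of the triples $\Gamma(j)$, and let $h(u)$ be the corresponding component of $y(j)$. Now any equality $F_A^X(j)=y(j)$ forces $X$ to agree with $h$ somewhere, which proves the claim.

*Step 3: the weak reduction.* We use the familiar device of acting when a number enters $0'$; compare [3, Theorem 5.3]. Let $X\in\mathrm{Avoid}^\psi(q)$ with $\psi$ linearly universal, and let $\psi_t$ be the part of $\psi$ enumerated by stage $t$. Control $\psi$ on a progression, and split it into infinitely many disjoint progressions $A_0,A_1,\dots$. The function $F_{A_i}^X$ is defined on $J_s$ for every $s$ such that $A_i$ is $s$-dense, and hence for almost all $s$.

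If $i$ enters $0'$ at stage $t$, apply Step 2 to $A_i$ and $\psi_t{\restriction}J_s$ for each such $s$, and copy the resulting functions $h$ into $\psi$. Their domains are disjoint for different pairs $(i,s)$. This ensures that $F_{A_i}^X$ avoids $\psi_t$.

Suppose that every $F_{A_i}^X$ agrees with $\psi$ somewhere. Given $i$, the oracle $X$ can find a stage by which an agreement has appeared, and $i$ cannot enter $0'$ after that stage. So $X\ge_T0'$, and we are done.

Otherwise some $F_{A_i}^X$ avoids $\psi$. Let $Y(n)=\min\{X(n),F_{A_i}^X(n)\}$ where the latter is defined, and let $Y(n)=X(n)$ elsewhere. Then $Y$ avoids $\psi$, and $Y(n)<p(n)$ for almost all $n$. Lemma 1.3(c) applies. ∎

## 6. The Deep Region of $\mathcal E_w$

Let $\mathcal E_w$ be the lattice of weak degrees of nonempty recursively bounded $\Pi^0_1$ classes, and let $\mathbf M$ be a universal left r.e. continuous semimeasure on $\mathbb N^*$. Such a class $P$ is *deep* [3, 7] if there is an order function $r$ with $\mathbf M(P{\restriction}r(e))\le2^{-e}$ for all $e$. Here $P{\restriction}n=\{X{\restriction}n\mid X\in P\}$. A degree in $\mathcal E_w$ is *deep* if it contains a deep class, and *pseudo-deep* if it is the degree of a union of deep classes.

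Let $L$ be the union of all deep classes. Let $\mathrm{LUA}_{\mathrm{slow}}$ be the union of the classes $\mathrm{LUA}(p)$ with $p$ slow-growing. We use the following facts from [7, §§II.3–II.4, VI.4, VII.1].

- The degrees of $L$ and $\mathrm{LUA}_{\mathrm{slow}}$ lie in $\mathcal E_w$, and $L\le_w\mathrm{LUA}_{\mathrm{slow}}$.
- Both degrees are pseudo-deep, and neither is deep.
- The deep degrees are closed upward in $\mathcal E_w$.

Jananthan [7, §VII.4] asks whether these two degrees coincide, how many pseudo-deep degrees fail to be deep, and whether such degrees can form an infinite antichain. The following theorems settle these questions.

**Theorem 6.1.** *There is a deep $\Pi^0_1$ class with a member that computes no member of $\mathrm{LUA}_{\mathrm{slow}}$. Hence $L<_w\mathrm{LUA}_{\mathrm{slow}}$.*

**Theorem 6.2.** *There is an infinite antichain of pseudo-deep degrees that are not deep.*

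### 6.1. Orthogonality as a Mass Problem

Identify natural numbers with vectors over $\mathbb F_2$ through their binary expansions, and write $x\cdot w$ for the inner product. Fix a linearly universal $\psi$. For an order function $d$, let
$$\mathrm{Orth}(d)=\{X\mid0<X(n)<2^{d(n)}\text{ for all }n,\text{ and }X(n)\cdot\psi(n)=0\text{ for all }n\in\operatorname{dom}\psi\}.$$

The associated system $\mathbf O_d$ has $E_n=\{1,\dots,2^{d(n)}-1\}$. Its family $\mathcal B_n$ consists of the sets $\{x\in E_n\mid x\cdot w=1\}$ for $w<2^{d(n)}$. By linear algebra, fewer than $d(n)$ of these sets cannot cover $E_n$. The class $\mathrm{Orth}(d)$ is both a recursively bounded $\Pi^0_1$ class and a condition of $\mathbf O_d$.

**Lemma 6.3.** *$\mathrm{Orth}(d)$ is deep.*

*Proof.* We remove mass as in the depth proofs of [3]. Control $\psi$ on a progression, and divide it into consecutive blocks $K_e$ of size $2^{e+1}$. Put $r(e)=1+\max K_e$.

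Strategy $e$ maintains the set $Q$ of strings in $\prod_{n<r(e)}E_n$ that satisfy all equations it has imposed. Whenever the current approximation to $\mathbf M(Q)$ exceeds $2^{-e}$, it takes an unused $n\in K_e$. For uniformly random $w<2^{d(n)}$, each $\tau\in Q$ satisfies $\tau(n)\cdot w=1$ with probability $1/2$. So the strategy can find $w$ for which setting $\psi(n)=w$ removes strings of total mass greater than $2^{-e-1}$ from $Q$.

The removed sets are disjoint sets of strings of the same length, so the strategy acts fewer than $2^{e+1}$ times. Its final set $Q$ contains $\mathrm{Orth}(d){\restriction}r(e)$ and satisfies $\mathbf M(Q)\le2^{-e}$. ∎

Write $s_n=d(0)+\dots+d(n-1)$, and call $d$ *rapid* if $\log_2d(n)\ge2^{ns_n}$ for all $n$. The $k$-slaloms of $\mathbf O_d$ have at most $2^{ks_n}$ restrictions to $[0,n)$.

**Lemma 6.4.** *Let $d$ be rapid, and suppose that $\mathbf O_d$ has a $(k,m)$-code for $h$, where $d(m)>k$. Put $M(b)=|\{j\mid h(j)\le b\}|$. For all large $n$ and all $b\ge2$ with $kb<d(n+1)$:*

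(a) $M(b)<2^{ks_{n+1}}$;

(b) $M(b)\le2^{-n}d(n)+b^{3/4}$.

*Proof.* Let $M=M(b)$. For $\tau\in b^{\le M}$, consider the nonempty set
$$G_\tau=\{S_y{\restriction}(n+1)\mid\tau\subseteq y\in b^M\}.$$
No $b$ of the slaloms $S_y$ cover $E_{n'}$ when $n'>n$, and no single one covers $E_{n'}$ when $n'\ge m$.

(a) If $|\tau|<M$, then by $(*)$ no element of $G_\tau$ lies in every $G_{\tau v}$. So some $G_{\tau v}$ is strictly smaller than $G_\tau$. It follows that $M<|G_{\langle\rangle}|\le2^{ks_{n+1}}$.

(b) Write $\Delta=d(n)$ and $r=\lfloor(\Delta-1)/k\rfloor$. For a restriction $z$ of a $k$-slalom to $[0,n)$, let $G_\tau(z)$ consist of the members of $G_\tau$ that extend $z$. Then $|G_\tau(z)|\le2^{k\Delta}$.

Suppose that $|\tau|<M$ and $G_\tau(z)\ne\emptyset$. Since $kr<\Delta$, property $(*)$ shows that no set of at most $r$ elements of $G_\tau(z)$ meets every $G_{\tau v}(z)$. Sampling $r$ elements independently and uniformly, and applying the union bound, gives
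$$1\le\sum_{v<b}\Big(1-\frac{|G_{\tau v}(z)|}{|G_\tau(z)|}\Big)^r.$$
Hence $|G_{\tau v}(z)|\le(1-b^{-1/r})|G_\tau(z)|$ for some $v$.

Let $K$ be an integer with $(1-b^{-1/r})^K<2^{-k\Delta}$. At most $K$ extensions of $\tau$ suffice to empty $G_\tau(z)$. Treating each $z$ in turn would empty $G_\tau$, so $M<2^{ks_n}K$.

If $b\le2^{\sqrt\Delta}$, then $1-b^{-1/r}\le(\ln b)/r\le\Delta^{-1/3}$ for large $n$. We can take $K\le4k\Delta/\log_2\Delta$. Since $d$ is rapid,
$$M\le4k\,2^{(k-n)s_n}\Delta\le2^{-n}\Delta.$$

If $b>2^{\sqrt\Delta}$, then since $r\ge2$ we can take $K=\lceil k\Delta\sqrt b\rceil$. For large $n$ we have $2^{ks_n}\le\Delta<(\log_2b)^2$, so
$$M\le2k(\log_2b)^4\sqrt b\le b^{3/4}.\qquad∎$$

*Proof of Theorem 6.1.* Let $d$ be rapid. By Theorem 3.1 and Lemma 6.3, it suffices to show that every $p$ supported by $\mathbf O_d$ is fast-growing.

Take a $(k,m)$-code for $h=\lambda j.p(cj+c)$ with $d(m)>k$. With $b$ ranging over powers of two,
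$$\sum_j\frac1{h(j)}\le2\sum_b\frac{M(b)}b.$$
Group the large values of $b$ according to the $n$ with $d(n)\le kb<d(n+1)$, and apply Lemma 6.4(b). The terms $2^{-n}d(n)/b$ in the $n$-th group sum to at most $2k2^{-n}$. The terms $b^{-1/4}$ have a finite sum over all powers of two. So $h$ is fast-growing, and therefore so is $p$. ∎

### 6.2. An Antichain of Pseudo-Deep Degrees

*Proof of Theorem 6.2.* First, $\mathrm{LUA}(\lambda n.2^{d(n)})\le_w\mathrm{Orth}(d)$. To see this, choose $a,a'$ so that $\psi(an+a')$ is the least power of two in the binary expansion of $\psi(n)$ whenever $\psi(n)\!\downarrow\,>0$. For $X\in\mathrm{Orth}(d)$, the function $\lambda n.X(an+a')$ avoids $\psi$, and Lemma 1.3(c) applies.

Next, construct rapid order functions $d_0,d_1,\dots$ so that for all $i\ne j$ there are infinitely many $n$ with
$$d_j(n+1)>n\,2^{d_i(n2^{ns}+n)},\qquad\text{where }s=d_j(0)+\dots+d_j(n).\tag{6}$$
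This is done by finite extensions, visiting each pair $(i,j)$ infinitely often. If $d_j$ has been defined through $n$, first extend $d_i$ far enough to evaluate the right side. Then choose $d_j(n+1)$ large enough.

For $i\ne j$, the system $\mathbf O_{d_j}$ does not support $p=\lambda n.2^{d_i(n)}$. Suppose that it had a $(k,m)$-code for $h=\lambda u.p(cu+c)$ with $d_j(m)>k$. Take a large $n$ satisfying (6), and put $b=h(2^{ks})$. Then $kb<d_j(n+1)$ and $M(b)>2^{ks}$, contradicting Lemma 6.4(a).

By Theorem 3.1 and the proof of Theorem 6.1, some $X_j\in\mathrm{Orth}(d_j)$ computes no member of $\mathrm{LUA}_{\mathrm{slow}}\cup\mathrm{Orth}(d_i)$ for any $i\ne j$. The degrees of the classes $\mathrm{LUA}_{\mathrm{slow}}\cup\mathrm{Orth}(d_i)$ are therefore pairwise incomparable. They lie in $\mathcal E_w$ and are pseudo-deep. None is deep, because each lies below the degree of $\mathrm{LUA}_{\mathrm{slow}}$. ∎

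## 7. Open Questions

For slow-growing $q$, the criterion $q\preceq p$ is correct when $q(2n)/q(n)$ is bounded and incorrect when $q(2n)/q(n)^3$ is unbounded.

**Question 7.1.** For exactly which slow-growing $q$ does $\mathrm{LUA}(p)\le_w\mathrm{LUA}(q)$ always imply $q\preceq p$? What is the correct criterion for the remaining $q$?

The proof of Proposition 2.2 depends on the convergence of $\sum_n1/q(n)$.

**Question 7.2.** If $q$ is slow-growing and $\psi$ is linearly universal, must $\mathrm{Avoid}^\psi(q)$ be weakly equivalent to $\mathrm{LUA}(q)$?

## References

[1] K. Ambos-Spies, B. Kjos-Hanssen, S. Lempp, and T. A. Slaman, *Comparing DNR and WWKL*, J. Symbolic Logic 69 (2004).

[2] A. A. Beros, M. Khan, B. Kjos-Hanssen, and A. Nies, *From eventually different functions to pandemic numberings*, arXiv:2002.01017.

[3] L. Bienvenu and C. P. Porter, *Deep $\Pi^0_1$ classes*, Bull. Symbolic Logic 22 (2016).

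[4] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[5] R. G. Downey and D. R. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.

[6] N. Greenberg and J. S. Miller, *Diagonally non-recursive functions and effective Hausdorff dimension*, Bull. London Math. Soc. 43 (2011).

[7] H. R. Jananthan, *Complexity and Avoidance*, Ph.D. thesis, Vanderbilt University, 2021, arXiv:2204.11289.

[8] C. G. Jockusch, Jr., *Degrees of functions with no fixed points*, Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989.

[9] M. Khan and J. S. Miller, *Forcing with bushy trees*, Bull. Symbolic Logic 23 (2017).

[10] L. Liu, *Cone avoiding closed sets*, Trans. Amer. Math. Soc. 367 (2015).

[11] L. Liu, *Coding power of diagonally non computable functions*, arXiv:2612.10667.

[12] A. W. Miller, *Some properties of measure and category*, Trans. Amer. Math. Soc. 266 (1981).

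[13] S. G. Simpson, *Turing degrees and Muchnik degrees of recursively bounded DNR functions*, Computability and Complexity, Lecture Notes in Comput. Sci. 10010, Springer, 2017.
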